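\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\om}{\omega}
\newcommand{\we}{\wedge}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}

\begin{document}

\begin{center}
{\Large\bf Sobolev Regularity of Degenerate Hessian Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the solution of the complex $k$-Hessian equation on a compact K\"ahler manifold has complex Hessian in $L^{kq/(k-1)}$ if the $(k-1)$-st root of the density lies in $W^{2,q}$, where $q>1$ and $q\geq k-1$. The case $q=\infty$ recovers a theorem of Dinew-Pli\'s-Zhang. Examples show that both the exponent and the threshold $k-1$ are sharp. For smaller powers of the density and $q>n$ we find the optimal exponent up to the endpoint.
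\end{abstract}

\section{Introduction}

Since Yau's solution of the Calabi conjecture \cite{Y}, second order estimates have been central to the study of fully nonlinear equations on compact complex manifolds. They are usually obtained at a maximum point of a test function, and so they require pointwise bounds on derivatives of the data. We ask here what remains true for a degenerate equation when these derivatives are only integrable.

Let $(X,\om)$ be a compact connected K\"ahler manifold of dimension $n$, and let $2\leq k\leq n$. We consider the {\it complex Hessian equation}
\begin{equation}\label{eq}
(\om+\ddb u)^k\we\om^{n-k}=f\om^n,\qquad \int_Xu\,\om^n=0.
\end{equation}
We always assume that $f\geq0$, $\int_Xf\om^n=\int_X\om^n$ and $f\in L^{p_0}$ for some $p_0>n/k$. There is then a unique continuous $(\om,k)$-subharmonic solution \cite{K98,DK14,DL}.

For smooth positive $f$ the solution is smooth, by Hou-Ma-Wu \cite{HMW} and Dinew-Ko\l odziej \cite{DK17}. Recently $\mathcal C^{2,\alpha}$ estimates have been obtained for positive $f\in\mathcal C^\alpha$; see \cite{LWZ,JLZ} and the references there. When $f$ may vanish, one imposes conditions on a root of $f$. Dinew-Pli\'s-Zhang \cite{DPZ}, extending the case $k=n$ due to B\l ocki \cite{B03}, proved that $|\ddb u|\leq C(1+\sup|\nabla u|^2)$ if $f^{1/(k-1)}\in\mathcal C^{1,1}$. They deduced that $\Delta u$ is bounded and showed that the power $1/(k-1)$ cannot be increased. Lyu \cite{Ly} reached the same conclusion for $f^{3/(2k-2)}\in\mathcal C^{2,1}$ and $k\geq5$. Chu-McCleerey \cite{CM} bounded the real Hessian when $f^{1/k}\in\mathcal C^2$.

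Our main result keeps the critical power $1/(k-1)$ and exhibits the theorem of \cite{DPZ} as the endpoint of a family of Calder\'on-Zygmund type estimates.

\begin{theorem}\label{main}
Let $1<q\leq\infty$ and $q\geq k-1$. If $f^{1/(k-1)}\in W^{2,q}(X)$, then the solution of \eqref{eq} satisfies
\begin{equation}\label{CZ}
\|\ddb u\|_{L^{kq/(k-1)}}\leq C\left(1+\|f^{1/(k-1)}\|_{W^{2,q}}\right)^{(k-1)/k},
\end{equation}
where $C$ depends only on $X,\om,k,q,p_0$ and an upper bound for $\|f\|_{L^{p_0}}$.
\end{theorem}

Thus $u\in W^{2,kq/(k-1)}$ for finite $q$. This appears to be new even for the Monge-Amp\`ere equation. For $q=\infty$ the estimate contains no gradient term and has explicit growth in the $\mathcal C^{1,1}$ norm. By the Sobolev embedding, the assumption $f\in L^{p_0}$ is automatic when $q\geq n/2$, in particular when $k=n$.

A condition on a smaller power of $f$ gives more integrability.

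\begin{theorem}\label{sub}
Let $0<\gamma<1/(k-1)$, $n<q\leq\infty$ and $1\leq p\leq\infty$ satisfy
\begin{equation}\label{range}
\frac{k\gamma}{p}>\frac1q+(k-1)\gamma-1.
\end{equation}
If $f^\gamma\in W^{2,q}(X)$, then $\|\ddb u\|_{L^p}$ is bounded in terms of $X,\om,k,\gamma,p,q$ and $\|f^\gamma\|_{W^{2,q}}$. In particular $\Delta u$ is bounded if $(k-1)\gamma<1-1/q$.
\end{theorem}

For instance, $\Delta u$ is bounded if $f^{1/k}\in W^{2,q}$ for some $q>n$. The exponents in both theorems cannot be improved on any manifold.

\begin{prop}\label{sharp}
Let $1<q<\infty$, $1\le p\le\infty$ and $0<\gamma\leq1/(k-1)$. Suppose that either
\begin{enumerate}
\item[(i)] $k\gamma/p<1/q+(k-1)\gamma-1$, or
\item[(ii)] $\gamma=1/(k-1)$, $q<k-1$ and $p=kq/(k-1)$.
\end{enumerate}
Then on every $(X,\om)$ there is a bounded density $f$, smooth and positive outside one point, such that $f^\gamma\in W^{2,q}$ and $\Delta u\notin L^p$.
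\end{prop}

So among $q>1$, the estimate \eqref{CZ} holds exactly when $q\geq k-1$, and $kq/(k-1)$ is the best exponent. We do not decide the case of equality in \eqref{range} for $\gamma<1/(k-1)$.

Multiplying the differentiated equation by powers of $\Delta u$ and integrating gives bounds with the weight $\sigma_{k-1}$, which degenerates when $k\geq3$. We use instead an inequality of Alexandrov-Bakelman-Pucci type for the linearized operator (Theorem \ref{ABP}). It comes from an auxiliary equation of degree $k-1$ whose coefficients are given by the solution itself. The second ingredient is a substitute for the Aubin-Yau inequality (Lemma \ref{conc}). We combine it with the comparison with a nearby admissible function, due to Guo-Song \cite{GS} and used also in \cite{HZZ}, and with an auxiliary Monge-Amp\`ere equation in the spirit of Guo-Phong-Tong \cite{GPT}.

\section{Preliminaries}

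Put $m=k-1$. Let $\sigma_j$ be the elementary symmetric functions and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We use the same symbols for Hermitian matrices, and write $\la|i$ for the vector $\la$ with $\la_i$ removed. For $\la\in\Gamma_k$ and $i\neq j$ set
\[
w=\sigma_1(\la),\quad f=\sigma_k(\la),\quad F_i=\sigma_{k-1}(\la|i),\quad H_{ij}=\sigma_{k-2}(\la|ij),\quad \F=\sum F_i,\quad D=\Big(\prod F_i\Big)^{1/n}.
\]
Accordingly, in Sections 2 and 3 the factor $\binom nk$ is absorbed into the density. The following facts are standard; see \cite{W09,Ga,HL}.
\begin{enumerate}
\item We have $\la|i\in\Gamma_{k-1}$, $F_i>0$, $H_{ij}>0$, $|\la_i|\leq w$, $\sum F_i\la_i=kf$ and $F_i-F_j=(\la_j-\la_i)H_{ij}$. The function $\log\sigma_k$ is concave in $\Gamma_k$.
\item (Maclaurin) $\F\geq c(n,k)\,w^{1/m}f^{1-1/m}$.
\item (Newton) $\sigma_{j-1}\sigma_{j+1}\leq\frac j{j+1}\sigma_j^2$ for every real vector.
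\item (G\aa rding) Let $P$ be a homogeneous polynomial of degree $d$ on Hermitian matrices, hyperbolic with respect to $I$, with $P(I)>0$. Let $\nu_1(B)\leq\dots\leq\nu_d(B)$ be the roots of $\nu\mapsto P(B-\nu I)$, and let $\Gamma(P)=\{\nu_1>0\}$. Then $\nu_1$ is concave, and no $\nu_j$ decreases when an element of $\overline{\Gamma(P)}$ is added to $B$. On $\overline{\Gamma(P)}$ the polarization satisfies
\[
P(B_1,\dots,B_d)\geq P(B_1)^{1/d}\cdots P(B_d)^{1/d}\geq0.
\]
For $A\in\Gamma(P)$ the polynomial $B\mapsto P(A,B,\dots,B)$ is hyperbolic and its cone contains $\Gamma(P)$. All this applies to $\sigma_k$, whose cone is $\Gamma_k$.
\end{enumerate}

\begin{lemma}\label{alg}
Let $\la\in\Gamma_k$, $r\geq n$ and $\gamma_r=(1-1/r)/m$. Then
\begin{gather}
kf+\sum_{j\neq i}H_{ij}\la_j^2\leq kwF_i,\qquad F_i\leq2wH_{ij},\qquad F_j\la_j^2\leq(2k+1)w^2F_i,\label{alg1}\\
D\geq f^{1-1/k},\qquad D^{n/r}\F^{1-n/r}\geq c(n,k)\,w^{k\gamma_r-1}f^{1-\gamma_r}.\label{alg2}
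\end{gather}
\end{lemma}

\begin{proof}
The first inequality follows from
\[
\sum_{j\neq i}H_{ij}\la_j^2=\sigma_1(\la|i)F_i-k\sigma_k(\la|i)=(w+m\la_i)F_i-kf.
\]
It contains $f\leq wF_i$. Applied to $\la|i\in\Gamma_{k-1}$, this gives the second inequality, which is trivial for $k=2$. The third follows from the first and $F_j\leq F_i+2wH_{ij}$.

Suppose now that $F_1\leq\dots\leq F_n$. G\aa rding's inequality gives $\sum\mu_iF_i\geq k\sigma_k(\mu)^{1/k}f^{1-1/k}$ for $\mu\in\overline{\Gamma_k}$. Taking $\mu=(F_1^{-1},\dots,F_k^{-1},0,\dots,0)$ we get $D^k\geq F_1\cdots F_k\geq f^m$. If $k<n$, the vector $(1,\dots,1,0,\dots,0,-\frac1{2k})$ with $k$ ones lies in $\Gamma_k$, so $F_n\leq2k^2F_k$. Hence $D^n\geq cf^m\F^{n-k}$, and Maclaurin's inequality finishes the proof.
\end{proof}

The next lemma will control the third order terms. As in \cite{HMW}, the gain comes from the off-diagonal second derivatives of the operator.

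\begin{lemma}\label{conc}
There are $c_0\in(0,1)$ and $C$, depending only on $n,k$, with the following property. For $\la\in\Gamma_k$ put $E_i=\min\{(1-c_0)F_i,\ n|\la_i|\F/w\}$. Then $E_i\leq C(D\F^2)^{1/3}$, and for every $i$ and $x\in\mathbb C^n$,
\begin{equation}\label{J}
\sum_{j\neq i}H_{ij}|x_j|^2-\sum_{j\neq l}H_{jl}x_j\bar x_l+\frac2f\Big|\sum_jF_jx_j\Big|^2\geq\frac{F_i-E_i}{w}\Big|\sum_jx_j\Big|^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{alg1}, $E_i^3\leq n^2F_i\la_i^2\F^2/w^2\leq C\F^2\min_jF_j\leq C\F^2D$.

It suffices to prove \eqref{J} for real $x$. Let primes denote derivatives in the direction $x$. Put $T=\sum_{j\neq i}H_{ij}x_j^2$, so that the left side is $J=T-f''+2f'^2/f$. Then $J\geq-f''$, and by concavity $J\geq T+f'^2/f$. We have
\begin{equation}\label{id}
F_iw'=f'+\sum_{j\neq i}(\la_j-\la_i)H_{ij}x_j
\end{equation}
and $\sum_{j\ne i}(\la_j-\la_i)^2H_{ij}=\sum_j(\la_j-\la_i)(F_i-F_j)=wF_i-kf+\la_i(\F-nF_i)$. By the Schwarz inequality,
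\begin{equation}\label{cs}
(F_iw')^2\leq\big(wF_i+\la_i(\F-nF_i)\big)J.
\end{equation}
Thus $J\geq(F_i-n|\la_i|\F/w)w'^2/w$. It remains to show that $(F_iw')^2\leq CwF_iJ$. For $\la_i\leq0$ this follows from \eqref{cs}.

Let $\la_i>0$. By \eqref{alg1}, both $f'^2$ and $(\sum_{j\neq i}\la_jH_{ij}x_j)^2$ are at most $kwF_iJ$. Since $F_i'=\sum_{j\neq i}H_{ij}x_j$, by \eqref{id} we only need to bound $(\la_iF_i')^2$. Write $f=\la_iF_i+G$ with $G=\sigma_k(\la|i)$. Then $G'=\sum_{j\neq i}(F_i-\la_jH_{ij})x_j$, so \eqref{alg1} gives $G'^2\leq CwF_iT$. For $\nu=\la|ijl$ we have $\sigma_{k-3}(\nu)\geq0$, and by Newton's inequality
\[
H_{ij}H_{il}-\sigma_{k-3}(\nu)F_i=\sigma_{k-2}(\nu)^2-\sigma_{k-3}(\nu)\sigma_{k-1}(\nu)\geq\sigma_{k-2}(\nu)^2/m.
\]
Hence $|G''|\leq CT$. Now eliminate $x_i$ from
\[
f'=x_iF_i+\la_iF_i'+G',\qquad f''=2x_iF_i'+\la_iF_i''+G'',
\]
and use $F_iF_i''\leq F_i'^2$. This gives
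\[
(\la_iF_i')^2\leq2\la_iF_i'(f'-G')+\la_iF_i(G''-f'')\leq\tfrac12(\la_iF_i')^2+CwF_iJ.\qedhere
\]
\end{proof}

We shall quote the following results.

\begin{theorem}[\cite{Y,K98,K08,DK14,DK17}]\label{known}
If $f$ is smooth and positive, the solution of \eqref{eq} is smooth and $\om+\ddb u\in\Gamma_k$. The solutions corresponding to a bounded set of densities in $L^{p_0}$, $p_0>n/k$, are uniformly bounded and equicontinuous.
\end{theorem}

\noindent{\bf Notation.} Functions are integrated against $dV=\om^n/\int_X\om^n$, and $\|\cdot\|_s$ is the norm of $L^s(dV)$. A constant is {\it under control} if it depends only on $X,\om,k$, the exponents involved and a bound for $\|f\|_{p_0}$.

\begin{lemma}\label{barrier}
Given $s>n$ and $\eta>0$ there is $\delta_0>0$ such that, for every continuous $Z\geq0$ with $\|Z\|_s\leq\delta_0$, some smooth $\psi$ satisfies $0\leq\psi\leq\eta$, $\om+\ddb\psi>0$ and $(\om+\ddb\psi)^n\geq Z^n\om^n$.
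\end{lemma}

\begin{proof}
Choose a smooth $Z_1\geq\max\{1,Z/\delta_0\}$ with $\|Z_1\|_s\leq3$. Theorem \ref{known} with $k=n$ gives a solution of $(\om+\ddb\psi_1)^n=cZ_1^n\om^n$ with $3^{-n}\leq c\leq1$ and $0\leq\psi_1\leq C(X,\om,s)$. Take $\psi=3\delta_0\psi_1$ with $\delta_0$ small.
\end{proof}

The last lemma is a form of an inequality of Lions-Villani \cite{LV}.

\begin{lemma}\label{LV}
If $h>0$ is smooth and $1<q\leq\infty$, then $\big\||\nabla h|^2/h\big\|_q\leq C(n,q)\|\nabla^2h\|_q$.
\end{lemma}

\begin{proof}
For finite $q$, integration by parts gives
\[
(q-1)\int\frac{|\nabla h|^{2q}}{h^q}=\int h^{1-q}\operatorname{div}(|\nabla h|^{2q-2}\nabla h)\leq C(n)\,q\int\Big(\frac{|\nabla h|^2}{h}\Big)^{q-1}|\nabla^2h|.
\]
Apply H\"older's inequality. The case $q=\infty$ follows in the limit.
\end{proof}

\section{The main estimate}

Let $u$ be smooth and normalized, with $A=\om+\ddb u\in\Gamma_k$. The quantities $w,f,\F,D$ now refer to the eigenvalues of $A$. Thus $w=n+\Delta u$, $\int w=n$ and $|\ddb u|\leq C(1+w)$. Let $L\varphi=\sigma_k^{i\bar j}(A)\varphi_{i\bar j}$ be the linearized operator and $|\nabla\varphi|_L^2=\sigma_k^{i\bar j}(A)\varphi_i\varphi_{\bar j}$. Both theorems follow from the next two statements.

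\begin{theorem}\label{ABP}
For every smooth $U>0$ and every $t>0$,
\begin{equation}\label{abp}
\int_{\{U>t\}}U^{m}w\leq\int_{\{U>t\}}f^{1-m}(\F U-LU)_+^{m}.
\end{equation}
\end{theorem}

\begin{prop}\label{diff}
Let $s>n$ and $\rho=|\Delta f|+2|\nabla f|^2/f$. There are $\delta,C>0$ under control such that, for every continuous $Z\geq0$ with $\|Z\|_s\leq\delta$, some smooth $U$ satisfies $C^{-1}w\leq U\leq Cw$ and
\begin{equation}\label{LU}
LU\geq U\,(2\F+ZD-\rho/w)\qquad\text{on }\{U>C\}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sub}]
In Theorem \ref{main} put $\gamma=1/m$. Mollify $f^\gamma$ in charts with a partition of unity, add a small positive constant and renormalize. We obtain smooth positive densities $f_j\to f$ in $L^{p_0}$ with $\|f_j^\gamma\|_{W^{2,q}}\leq C(1+\|f^\gamma\|_{W^{2,q}})$. By Theorem \ref{known}, a subsequence of the solutions converges uniformly. The Hessian operator is continuous under uniform convergence, so the limit is $u$ by uniqueness. We may assume $p>1$, and then $L^p$ bounds pass to the limit. It therefore suffices to treat smooth positive $f$.

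Put $V=|\nabla^2f^\gamma|+|\nabla f^\gamma|^2/f^\gamma$ and $\theta=1-m\gamma$. Then $\rho\leq CVf^{1-\gamma}$, and $\|V\|_q\leq C\|f^\gamma\|_{W^{2,q}}$ by Lemma \ref{LV}. For $U$ as in Proposition \ref{diff}, let $\Sigma=\{\F U>LU\}$. By \eqref{abp} and \eqref{LU}, there is $t_0$ under control with
\begin{equation}\label{level}
\int_{\{U>t\}}U^k\leq C\int_{\{U>t\}\cap\Sigma}V^mf^\theta\qquad\text{for all }t\geq t_0.
\end{equation}
Suppose that $m\le q<\infty$, and that $f^\theta\leq CU^{-e}$ on $\{U>t_0\}\cap\Sigma$ for some $e\geq0$. Let $p_1=(k+e)q/m\geq k$. Integrate \eqref{level} against $d(t^{p_1-k})$ over $(t_0,\infty)$, and add $t_0^{p_1-k}$ times the case $t=t_0$. We get
\[
\int_{\{U>t_0\}}U^{p_1}\leq C\int_{\{U>t_0\}}V^mU^{p_1(1-m/q)}.
\]
By H\"older's inequality,
\begin{equation}\label{final}
\|U\|_{(k+e)q/m}\leq t_0+C\|V\|_q^{m/(k+e)}.
\end{equation}

For Theorem \ref{main} take $Z=0$ and $s=2n$. Here $\theta=e=0$ and the constants in \eqref{final} do not depend on $q$. This proves \eqref{CZ}, including the case $q=\infty$.

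For Theorem \ref{sub} we let the constants depend on $\|f^\gamma\|_{W^{2,q}}$, so that $f\leq C$. We may assume $q<\infty$, since \eqref{range} is an open condition. Fix $r\in(n,q)$. Take $s=nq/r$ and $Z=(\delta'V)^{r/n}$, with $\delta'$ so small that $\|Z\|_s\leq\delta$. By \eqref{alg2},
\[
\F+ZD\geq\delta'VD^{n/r}\F^{1-n/r}\geq cVw^{k\gamma_r-1}f^{1-\gamma_r}.
\]
On $\{U>t_0\}\cap\Sigma$ the left side is less than $\rho/w$. Therefore
\begin{equation}\label{bad}
w^{k\gamma_r}\leq Cf^{\gamma_r-\gamma}=Cf^{(\theta-1/r)/m}\qquad\text{on }\{U>t_0\}\cap\Sigma.
\end{equation}
If $\theta q>1$, choose $r>1/\theta$. Then \eqref{bad} bounds $U$ on $\Sigma$, and \eqref{level} bounds $U$ on $X$. If $\theta q\leq1$, then \eqref{bad} allows us to take $e=k\theta(r-1)/(1-\theta r)$. So \eqref{final} bounds $U$ in $L^{k\gamma q/(1-\theta r)}$. For $r$ close to $q$ this exponent exceeds any given $p$ satisfying \eqref{range}.
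\end{proof}

\subsection{The differential inequality}

\begin{proof}[Proof of Proposition \ref{diff}]
We compute at a point in a unitary frame in which $A$ is diagonal. Applying $\Delta$ to $\sigma_k(A)=f$ and commuting covariant derivatives gives
\[
Lw\geq\Delta f-C_0w\F+\sum_i\sum_{j\neq l}H_{jl}\left(|A_{j\bar li}|^2-A_{j\bar ji}\overline{A_{l\bar li}}\right),
\]
where $C_0$ depends only on $(X,\om)$. Among the squares keep those with $i=l$, and use $A_{j\bar ll}=A_{l\bar lj}$. For each $i$ apply Lemma \ref{conc} to $x_j=A_{j\bar ji}$. For $b=\log w$ we obtain
\begin{equation}\label{AY}
Lb\geq-\rho/w-C_0\F-\sum_iE_i|b_i|^2.
\end{equation}

Decreasing $s$, we may assume $s<kp_0$. Put $N=C_0+6$, $K=4/c_0$ and $\eta=1/(2K(2N+1))$. By Theorem \ref{known}, the smooth solutions with the given bound on $\|f\|_{p_0}$ contain a finite $\eta$-net in $\mathcal C^0$. So there is a smooth $u_0$ with $\om+\ddb u_0\in\Gamma_k$, $|u-u_0|\leq\eta$ and $\|u_0\|_{\mathcal C^1}$ under control. For $\delta$ small, Lemma \ref{barrier} applies to
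\[
Z'=Z+\delta w^{1/s}+\delta f^{p_0/s}.
\]
By the arithmetic-geometric mean inequality, the resulting $\psi$ satisfies $L\psi\geq Z'D-\F$. Define
\[
y=N(u_0-u+\eta)+\psi,\qquad\xi=y+Ky^2-Nu_0,\qquad v=b+\xi,\qquad U=e^v.
\]
Then $0\leq2Ky\leq1$ and $|\xi|\leq C$. Since $Lu=kf-\F$ and $L(u_0-u)\geq-kf$,
\[
L\xi\geq(N-2)\F-2Nkf+Z'D+2K|\nabla y|_L^2.
\]
Next, $|b_i|^2\leq|v_i|^2/(1-c_0)+|\xi_i|^2/c_0$ and $|\xi_i|^2\leq8|y_i|^2+C$. The two bounds for $E_i$ give
\[
\sum E_i|b_i|^2\leq|\nabla v|_L^2+2K|\nabla y|_L^2+C(D\F^2)^{1/3}.
\]
Together with \eqref{AY}, this yields
\[
LU/U=Lv+|\nabla v|_L^2\geq4\F+Z'D-C(D\F^2)^{1/3}-2Nkf-\rho/w.
\]
For large $w$ we have $C(D\F^2)^{1/3}\leq\F+\delta w^{1/s}D$. Since $D\geq f^{1-1/k}$ and $p_0/s>1/k$, we also have $2Nkf\leq\delta f^{p_0/s}D$ where $f$ exceeds a constant under control. At the remaining points $2Nkf\leq\F$ for large $w$, by Maclaurin's inequality. This proves \eqref{LU}.
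\end{proof}

\subsection{An auxiliary equation}

Nothing in this subsection needs to be uniform in $u$. For matrices $A\in\Gamma_k$ and $B$, let $P_A(B)=\sigma_k(A,B,\dots,B)$. This is a hyperbolic polynomial of degree $m$ in $B$. Let $\Lambda(A,B)$ be the smallest root of $\nu\mapsto P_A(B-\nu I)$. It is concave and nondecreasing in $B$, and $\Lambda(A,B+\tau I)=\Lambda(A,B)+\tau$. Although $\Lambda$ is not smooth in $B$, it depends well on $A$.

\begin{lemma}\label{root}
The function $\Lambda$ is smooth in $A$. For $A$ in a compact subset of $\Gamma_k$ and each $j\geq0$, the derivative $\partial_A^j\Lambda$ is uniformly Lipschitz in $B$ and vanishes at $B=0$.
\end{lemma}

\begin{proof}
The case $j=0$ follows from monotonicity. Let $\nu_1\leq\dots\leq\nu_k$ be the roots of $\sigma_k(B-\nu I)$. They are $1$-Lipschitz in $B$ for the operator norm. Choose $\kappa>0$ such that $A-\kappa I$ and $\kappa^{-1}I-A$ lie in $\Gamma_k$ on the compact set. The difference quotients of $\nu_i$ in the direction $A$ then lie in $[\kappa,\kappa^{-1}]$. Passing to a limit, we find
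\[
kP_A(B-\nu I)=\sigma_k(B-\nu I)\sum_i\frac{c_i}{\nu_i-\nu},\qquad\kappa\leq c_i\leq\kappa^{-1}.
\]
Put $d=\nu_2-\nu_1$, which depends only on $B$. If $d=0$, then $\Lambda=\nu_1$ for all $A$.

If $d>0$, then $\Lambda$ is the zero of the sum in $(\nu_1,\nu_2)$. So $\Lambda-\nu_1$ and $\nu_2-\Lambda$ are both comparable to $d$. Fix $(A,B)$ and consider the polynomial
\[
\pi(Y)=\sigma_k(B-\Lambda I+dY)/\sigma_k(B-\Lambda I).
\]
The Lipschitz property of the $\nu_i$ gives $|\pi(Y)|\leq C$ for $\|Y\|\leq1$, so the coefficients of $\pi$ are bounded. Let $g(A',Y,\tau)$ be the derivative of $\pi$ at $Y-\tau I$ in the direction $A'$. At $(A,0,0)$ we have $g=0$ and
\[
\partial_\tau g=d^2\sum c_i(\nu_i-\Lambda)^{-2}\geq\kappa.
\]
Thus $g=0$ defines a smooth function $\tau(A',Y)$, whose derivatives at $(A,0)$ are bounded independently of $B$. Near this point, $\Lambda(A',B+dY)=\Lambda(A,B)+d\,\tau(A',Y)$. Hence for $j\geq1$,
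\[
|\partial_A^j\Lambda|\leq C_jd,\qquad|\partial_B\partial_A^j\Lambda|\leq C_j\qquad\text{on }\{d>0\}.
\]
So $\partial_A^j\Lambda$ is continuous, vanishes on $\{d=0\}$, and has bounded gradient in $B$ outside that set. It is therefore Lipschitz in $B$.
\end{proof}

We return to $A=\om+\ddb u$. Fix a smooth $U>0$ and a number $N>1$, and set
\[
\HH_1[\varphi]=\Lambda(A,\ddb\varphi)-\varphi,\qquad\HH_2[\varphi]=\F^{-1}L(\varphi+U)-N(\varphi+U),\qquad\HH=\min\{\HH_1,\HH_2\}.
\]
The next lemma adapts the second derivative estimate for degenerate Bellman equations with a large zeroth order coefficient, which is due to Krylov \cite{Kr}.

\begin{lemma}\label{solve}
There is $c>0$ such that, for every smooth $h$ and every $\delta>0$, some smooth $\varphi$ satisfies $|\HH[\varphi]-c(\varphi-h)|\leq\delta$.
\end{lemma}

\begin{proof}
Mollify $\Lambda$ in $B$ at scale $\ep\leq1$ with a nonnegative radial kernel, and let $\HH_{1,\ep}$ be the resulting operator. Set
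\[
\HH_\ep[\varphi]=-\ep\log\left(e^{-\HH_{1,\ep}[\varphi]/\ep}+e^{-\HH_2[\varphi]/\ep}\right)+\ep\Delta\varphi.
\]
This operator is smooth, uniformly elliptic, concave in $\nabla^2\varphi$ and decreasing in $\varphi$. It differs from $\HH[\varphi]$ by at most $C\ep(1+|\nabla^2\varphi|)$. We estimate the real Hessian $S=\nabla^2\varphi$ of a smooth solution of
\begin{equation}\label{aux}
\HH_\ep[\varphi]=c(\varphi-h).
\end{equation}
Below, $C$ is independent of $c,h,\ep$, while $C'$ may depend on $c$ and $\|h\|_{\mathcal C^2}$.

The maximum principle gives $|\varphi|\leq C'$, and so $\F^{-1}L\varphi+\ep\Delta\varphi\geq-C'$. Let $\mu\geq0$ be the maximum of $S(\xi,\xi)$ over unit vectors, attained at $(x_0,\xi)$. Since $L$ is a fixed elliptic operator and $\nabla\varphi$ vanishes somewhere,
\begin{equation}\label{M}
M:=1+\sup|\nabla\varphi|+\sup|S|\leq C\mu+C'.
\end{equation}

Follow the geodesic through $(x_0,\xi)$, with parameter $s\in\mathbb R$ and a parallel frame. Apart from the terms $-\varphi$ and $-N\varphi$, each of $\HH_{1,\ep},\HH_2$ has the form $G(s,S)$, with $G$ concave and nondecreasing in $S$. By Lemma \ref{root},
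\[
|\partial_s^j\partial_SG|\leq C\quad(j\leq2),\qquad|\partial_s^2G|\leq C(1+|S|).
\]
Differentiate \eqref{aux} twice in $s$ and use concavity. At $x_0$ we get
\begin{equation}\label{twice}
c\mu\leq a^{ij}\nabla_{\xi\xi}S_{ij}+2b^{ij}\nabla_\xi S_{ij}+CM+C'.
\end{equation}
Here $a$ is a convex combination of the two matrices $\partial_SG$, plus the coefficient matrix of $\ep\Delta$. The matrix $b$ is the same combination of the two matrices $\partial_s\partial_SG$.

A nonnegative function $g$ on $\mathbb R$ satisfies $g'^2\leq2g\sup|g''|$. Applying this to $\partial_SG(\cdot,S)$ with $S$ frozen, we get $b(e,e)^2\leq Ca(e,e)$ for unit vectors $e$. In an orthonormal basis $(e_i)$ in which $a=\operatorname{diag}(a_i)$, polarization gives $(b^{ij})^2\leq C(a_i+a_j)$.

Extend $\xi$ to a vector field $Y$ with $\nabla_iY=\sum_jb^{ij}(a_i+a_j)^{-1}e_j$ at $x_0$. Then $\sum a_i|\nabla_iY|^2\leq C$. The nonnegative function $\mu|Y|^2-S(Y,Y)$ vanishes at $x_0$, where $\xi$ is an eigenvector of $S$ with eigenvalue $\mu$. Applying $\sum a_i\nabla_{ii}$ to this function gives
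\[
\sum_ia_i(\nabla_{ii}S)(\xi,\xi)+4\sum_{i,j}\frac{a_ib^{ij}}{a_i+a_j}(\nabla_iS)(\xi,e_j)\leq CM.
\]
Commute derivatives and symmetrize in $i,j$. Up to an error $CM$, the left side becomes the sum of the first two terms on the right of \eqref{twice}. By \eqref{M} we conclude that $c\mu\leq C_1\mu+C'$, with $C_1$ independent of $c,h,\ep$. For $c=C_1+1$ we obtain $\|\varphi\|_{\mathcal C^2}\leq C'$.

For fixed $\ep$ we now solve \eqref{aux} by the continuity method, deforming $h$ linearly from $-\HH_\ep[0]/c$. The linearization is invertible, since its zeroth order coefficient is negative. Closedness follows from the $\mathcal C^2$ bound, the Evans-Krylov theorem \cite[Theorem 17.14]{GT} and the Schauder estimates. For the given $h$ the bound $C'$ is independent of $\ep$, so a small $\ep$ proves the lemma.
\end{proof}

\subsection{The integral inequality}

\begin{proof}[Proof of Theorem \ref{ABP}]
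Write $P=P_A$. Its polarization satisfies
\[
P(B_1,\dots,B_m)\,dV=B_1\we\dots\we B_m\we\Theta,
\]
where $\Theta$ is a positive constant multiple of the closed form $A\we\om^{n-k}$. Also
\begin{equation}\label{P}
P(A)=f,\qquad P(A,\dots,A,B)=\tfrac1k\sigma_k^{i\bar j}(A)B_{i\bar j},\qquad P(\om)=\tfrac1n\tbinom nkw\geq w/k.
\end{equation}

Fix $N>1$ and a constant $R$ with $\HH[-R]>0$. Let $\mathcal S$ be the set of smooth $\varphi\geq-R$ with $\HH[\varphi]>0$. For $\varphi\in\mathcal S$, the inequality $\HH_2[\varphi]>0$ and the maximum principle give $\varphi<-U$. The inequality $\HH_1[\varphi]>0$ says that
\[
B_\varphi:=\ddb\varphi-\varphi\,\om\in\Gamma(P).
\]
The closed form $\Omega_\varphi=R\om+\ddb\varphi\geq B_\varphi$ then lies in $\Gamma(P)$ as well.

\smallskip
{\bf Step 1: an approximate solution of $\HH[\varphi]=0$.} The energy
\[
\mathcal E(\varphi)=\sum_{j=0}^{m-1}\int_X\varphi\,\Omega_\varphi^j\we(R\om)^{m-1-j}\we\om\we\Theta
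\]
is negative on $\mathcal S$. Given $\eta>0$, choose $h\in\mathcal S$ with $\mathcal E(h)>\sup_{\mathcal S}\mathcal E-\eta$, and take $\varphi$ from Lemma \ref{solve}. Let $\tau=\min(\varphi-h)$. At a minimum point $\HH[\varphi]\geq\HH[h]-N\tau_+$, and so
\[
c\tau+N\tau_+\geq\min\HH[h]-\delta.
\]
For small $\delta$ this forces $c\tau>\delta$. Then $\varphi\in\mathcal S$ and $0<\HH[\varphi]\leq2c(\varphi-h)$. By Stokes' theorem,
\[
\eta>\mathcal E(\varphi)-\mathcal E(h)=\sum_{j=0}^{m-1}\int_X(\varphi-h)\,\Omega_\varphi^j\we\Omega_h^{m-1-j}\we\om\we\Theta,
\]
and every term is nonnegative. Writing $B=B_\varphi$, we conclude that
\begin{equation}\label{small}
\int\HH[\varphi]\,P(B,\dots,B,\om)\leq2c\eta.
\end{equation}

{\bf Step 2: a pointwise bound.} The form $B'=B-\HH[\varphi]\om$ lies in $\overline{\Gamma(P)}$, so
\begin{equation}\label{BB}
P(B)\leq P(B')+m\,\HH[\varphi]\,P(B,\dots,B,\om).
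\end{equation}
Where $\HH=\HH_1$ we have $P(B')=0$. Where $\HH=\HH_2$ we have, with $\phi=-\varphi>U$,
\[
0\leq\sigma_k^{i\bar j}(A)B'_{i\bar j}=\F U-LU-(N-1)\F(\phi-U).
\]
Put $C_U=\sup|U-LU/\F|$. G\aa rding's inequality for $P$ and \eqref{P} show that, everywhere on $X$,
\begin{equation}\label{point}
P(B')\leq k^{-m}f^{1-m}(\F U-LU)_+^m\,\mathbf 1_{\{\phi\leq U+C_U/(N-1)\}}.
\end{equation}

{\bf Step 3: integration by parts.} This step is modelled on \cite{B93}. Let $\chi:\mathbb R\to[0,1]$ be smooth and nondecreasing. For $0\leq j\leq m$ put
\[
\chi_j(s)=\ch i(s)s^{m-j},\qquad I_j=\int_X\chi_j(\phi)\,B^j\we\om^{m-j}\we\Theta.
\]
Since $B=\phi\,\om-\ddb\phi$ and $\partial B=\partial\phi\we\om$, Stokes' theorem gives
\[
I_{j+1}-I_j=\int_Xi\partial\phi\we\bar\partial\phi\we\left(\chi_{j+1}'(\phi)B^j+j\chi_{j+1}(\phi)B^{j-1}\we\om\right)\we\om^{m-j-1}\we\Theta.
\]
This is nonnegative, because semipositive forms lie in $\overline{\Gamma(P)}$. Hence $I_0\leq I_m$. Using $\phi>U$ and \eqref{P}--\eqref{point}, we obtain
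\[
\frac1k\int\chi(U)U^mw\leq k^{-m}\int\chi\Big(U+\frac{C_U}{N-1}\Big)f^{1-m}(\F U-LU)_+^m+2mc\eta.
\]
The constant $c$ does not depend on $\eta$. Let $\eta\to0$, then $N\to\infty$, and finally let $\chi$ increase to $\mathbf 1_{(t,\infty)}$.
\end{proof}

\section{Examples}

We now prove Proposition \ref{sharp}. The anisotropic scaling is that of the examples of Wang \cite{W95}, Pli\'s \cite{P} and \cite{DPZ}. Here we prescribe the solution and then estimate its density. For case (ii) we also concentrate the tangential part of the Hessian on thin sets.

\subsection{The construction}

Take coordinates $z=(z_1,z')$ centered at a point of $X$, and let $x_1,\dots,x_{2n-2}$ be the real coordinates of $z'$. Fix $K\geq1$, an integer $N\geq5K$ and $0<\alpha<m/k$ with $\beta:=2N(1-\alpha)>1$. Constants in this section may depend on these parameters. For a $(1,0)$-form $\vartheta$ we write $[\vartheta]=i\vartheta\we\bar\vartheta$. Define
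\begin{gather*}
\varrho=\left((|z_1|^2+|z'|^{2N})^{1/N}+|z'|^2\right)^{1/2},\qquad\psi=\sum_j(x_j^2+\varrho^{2K})^{1/2},\\
\Phi(z_1,s)=(|z_1|^2+s^{2N})^{1/(2N)}+s,\qquad v=\Phi(z_1,\psi)^\beta.
\end{gather*}
The function $\log\varrho$ is plurisubharmonic, and $\varrho^2$ is smooth and strictly plurisubharmonic away from $0$. Hence so is every positive power of $\varrho$.

On the shell $\Sigma_t=\{t/2\leq\varrho\leq t\}$, $t\le1$, put $z_1=t^N\zeta$ and $x=ty$. The shell has volume comparable to $t^d$, where $d=2N+2n-2$. In the new variables $v=t^\beta\Phi(\zeta,\tilde\psi)^\beta$, where
\[
\tilde\psi=\sum_js_j,\qquad s_j=(y_j^2+\delta^2h^2)^{1/2},\qquad h=\varrho(\zeta,y)^K,\qquad\delta=t^{K-1}.
\]
The pair $(\zeta,\tilde\psi)$ stays in a compact set on which $\Phi$ is smooth and positive. With $I$ denoting the Euclidean form,
\[
\ddb s_j=\frac{\delta^2}{s_j^3}[h\partial y_j-y_j\partial h]+\frac{\delta^2h}{s_j}\ddb h\ \asymp\ Q_j:=\frac{\delta^2}{s_j^3}[\partial y_j]+\frac{\delta^2}{s_j}I.
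\]
For $Y=|\zeta|^2+\tilde\psi^{2N}$, the Schwarz inequality gives $[\partial Y]\leq Y([d\zeta]+4N^2\tilde\psi^{2N-2}[\partial\tilde\psi])$. It follows that $\ddb Y^{1/(2N)}\geq c[d\zeta]$. Since $\partial_s\Phi\geq1$ and $\beta>1$,
\begin{equation}\label{At}
\tilde A:=\ddb\,\Phi(\zeta,\tilde\psi)^\beta\ \asymp\ [d\zeta]+[\partial\tilde\psi]+\sum_jQ_j.
\end{equation}
In particular $v$ is strictly plurisubharmonic away from $0$.

On a small ball choose a potential $\phi_0\asymp|z|^2$ of $\om$. For small $\ep$, the function $\ep(v+1)$ exceeds $\phi_0$ near the center and is less than $\phi_0$ near the boundary. Take a regularized maximum of the two, subtract $\phi_0$, extend by zero and normalize. We obtain a continuous $\om$-plurisubharmonic function $u$. The form $A=\om+\ddb u$ is K\"ahler away from $0$ and equals $\ep\,\ddb v$ near $0$. As $u$ is bounded, its Hessian measure does not charge the origin. So $u$ solves \eqref{eq} with $f=A^k\we\om^{n-k}/\om^n$. By \eqref{At}, $n+\Delta u\geq ct^{-2N\alpha}$ on $\Sigma_t$ for small $t$. Therefore
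\begin{equation}\label{notLp}
\Delta u\notin L^p\qquad\text{if }2N\alpha\geq d/p.
\end{equation}

\subsection{Regularity of the density}

Let $\mathcal D$ be a real derivative of order one or two in $\zeta$ alone. The formula for $s_j$ gives $|\mathcal Ds_j|\leq Cs_j$ and
\[
\mathcal D\partial s_j=O(\delta^2s_j^{-2})\,\partial y_j+O(\delta^2s_j^{-1}).
\]
Thus $[\mathcal D\partial s_j]\leq CQ_j$. The formula for $\ddb s_j$ likewise gives $\pm\mathcal D\,\ddb s_j\leq CQ_j$. By the chain rule and \eqref{At}, $\pm\mathcal D\tilde A\leq C\tilde A$.

Every other derivative of $\tilde A$ of order at most two is $O(\delta^{-3})$, while $\tilde A\geq c\delta^2I$. Since $N\geq5K$, we have $t^{-1}\delta^{-5}\leq t^{-N}$. So in the coordinates $z$, each derivative of $A$ of order $l\leq2$ lies between $\pm Ct^{-lN}A$. By positivity of wedge products of positive $(1,1)$-forms, $|\nabla^lf|\leq Ct^{-lN}f$. Hence
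\begin{equation}\label{Df}
|\nabla^lf^\gamma|\leq Ct^{-lN}f^\gamma\qquad\text{on }\Sigma_t,\quad l\leq2.
\end{equation}

Put $e_j=\delta(|y_j|+\delta)^{-2}$ and $A'=[\partial'\tilde\psi]+\sum e_j[\partial y_j]$, where $\partial'$ omits the variable $\zeta$. By \eqref{At}, $\tilde A\leq C([d\zeta]+A')$. Since $\sigma_k(A')\leq C\delta^{-1}\sigma_m(A')$, we get
\begin{equation}\label{fsize}
f\leq Ct^{2N(m-k\alpha)-2m}\sigma_m(A'),\qquad\sigma_m(A')\leq C\delta^{-m}.
\end{equation}
Thus $f$ is bounded if $K$ is fixed, $\alpha$ stays away from $m/k$, and $N$ is large. With $\theta=1-m\gamma$, \eqref{Df} and \eqref{fsize} give
\begin{equation}\label{shell}
\sum_{l\leq2}\int_{\Sigma_t}|\nabla^lf^\gamma|^q\leq Ct^{\,d-2Nq(\theta+k\gamma\alpha)-2m\gamma q}\int_{\Sigma_1}\sigma_m(A')^{\gamma q}.
\end{equation}
A point is removable for $W^{2,q}$. Summing over dyadic shells, we see that $f^\gamma\in W^{2,q}$ once the right side is bounded by a positive power of $t$.

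\begin{proof}[Proof of Proposition \ref{sharp}]
(i) Take $K=1$, so that $\delta=1$. Choose $\alpha>1/p$ with $\theta+k\gamma\alpha<1/q$. This forces $\alpha<m/k$. For large $N$, the condition in \eqref{notLp} holds and the exponent of $t$ in \eqref{shell} is positive.

(ii) Take $\alpha=d/(2Np)$. Then \eqref{notLp} applies, and $\alpha\to1/p<m/k$ as $N\to\infty$. The exponent of $t$ in \eqref{shell} is $-2q$. Here $m\geq2$, and $[\partial'\tilde\psi]$ is bounded and has rank at most one. Hence
\[
\sigma_m(A')\leq C\sum_{J\neq\emptyset}\ \prod_{j\in J}e_j,
\]
where $J$ runs over subsets of $\{1,\dots,2n-2\}$. Choose $\kappa\in(0,1)$ with $(1+\kappa)q<m$. Since $e_j\leq\delta^\kappa|y_j|^{-1-\kappa}$, the last integral in \eqref{shell} is at most $C\delta^{\kappa q/m}$. Take $K$ with $\kappa(K-1)>2m$, and then take $N$ large.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{B93} Z. B\l ocki, {\it Estimates for the complex Monge-Amp\`ere operator}, Bull. Polish Acad. Sci. Math. 41 (1993), 151--157.
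\bibitem{B03} Z. B\l ocki, {\it Regularity of the degenerate Monge-Amp\`ere equation on compact K\"ahler manifolds}, Math. Z. 244 (2003), 153--161.
\bibitem{CM} J. Chu and N. McCleerey, {\it Fully non-linear degenerate elliptic equations in complex geometry}, J. Funct. Anal. 281 (2021); arXiv:2010.03431.
\bibitem{DK14} S. Dinew and S. Ko\l odziej, {\it A priori estimates for complex Hessian equations}, Anal. PDE 7 (2014), 227--244.
\bibitem{DK17} S. Dinew and S. Ko\l odziej, {\it Liouville and Calabi-Yau type theorems for complex Hessian equations}, Amer. J. Math. 139 (2017), 403--415.
\bibitem{DL} S. Dinew and C. H. Lu, {\it Mixed Hessian inequalities and uniqueness in the class $\mathcal E(X,\om,m)$}, Math. Z. 279 (2015), 753--766.
\bibitem{DPZ} S. Dinew, S. Pli\'s and X. Zhang, {\it Regularity of degenerate Hessian equations}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1805.05761.
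\bibitem{Ga} L. G\aa rding, {\it An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{GPT} B. Guo, D. H. Phong and F. Tong, {\it On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023), 393--418.
\bibitem{GS} B. Guo and J. Song, {\it Stability and gradient estimates for fully nonlinear elliptic equations on Hermitian manifolds}, arXiv:2609.39726.
\bibitem{HL} F. R. Harvey and H. B. Lawson, {\it G\aa rding's theory of hyperbolic polynomials}, Comm. Pure Appl. Math. 66 (2013), 1102--1128.
\bibitem{HMW} Z. Hou, X.-N. Ma and D. Wu, {\it A second order estimate for complex Hessian equations on a compact K\"ahler manifold}, Math. Res. Lett. 17 (2010), 547--561.
\bibitem{HZZ} L. Huang, J. Zhang and X. Zhang, {\it A second-order estimate linear in the gradient for complex Hessian equations}, arXiv:2611.11176.
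\bibitem{JLZ} X. Jin, J. Liu and X. Zhang, {\it Global $C^{2,\alpha}$ estimates for complex $k$-Hessian equations on compact Hermitian manifolds}, arXiv:2612.15060.
\bibitem{K98} S. Ko\l odziej, {\it The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.
\bibitem{K08} S. Ko\l odziej, {\it H\"older continuity of solutions to the complex Monge-Amp\`ere equation with the right-hand side in $L^p$: the case of compact K\"ahler manifolds}, Math. Ann. 342 (2008), 379--386.
\bibitem{Kr} N. V. Krylov, {\it Nonlinear elliptic and parabolic equations of the second order}, Reidel, 1987.
\bibitem{LWZ} H. Li, B. Wang and K. Zheng, {\it Global $C^{2,\alpha}$ estimate for complex Monge-Amp\`ere equations on compact K\"ahler manifolds}, arXiv:2610.14870.
\bibitem{LV} P.-L. Lions and C. Villani, {\it R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I 321 (1995), 1537--1541.
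\bibitem{Ly} Y. Lyu, {\it Second-order estimates for degenerate complex $k$-Hessian and Christoffel-Minkowski equations}, arXiv:2603.00561.
\bibitem{P} S. Pli\'s, {\it A counterexample to the regularity of the degenerate complex Monge-Amp\`ere equation}, Ann. Polon. Math. 86 (2005), 171--175.
\bibitem{W95} X.-J. Wang, {\it Some counterexamples to the regularity of Monge-Amp\`ere equations}, Proc. Amer. Math. Soc. 123 (1995), 841--845.
\bibitem{W09} X.-J. Wang, {\it The $k$-Hessian equation}, Lecture Notes in Math. 1977, Springer, 2009, 177--252.
\bibitem{Y} S.-T. Yau, {\it On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.
\end{thebibliography}

\end{document}
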